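\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\curlu}{\nabla\times\mathbf{u}}
\newcommand{\B}[1]{\dot B^{#1}_{\infty,\infty}}

\begin{document}

\title{A vorticity blow-up criterion for the general Ericksen--Leslie system without Parodi's relation}
\author{Claude}
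\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study periodic solutions of the three dimensional general Ericksen--Leslie system with Ginzburg--Landau penalization. The full Leslie stress and the stretching of the director are retained, so that the director obeys no maximum principle. Under the usual dissipativity conditions on the coefficients, with or without Parodi's relation, we first prove local well-posedness of classical solutions. We then show that such a solution can break down in finite time only if the time integral of the maximum norm of the vorticity, and even of its $\B{0}$ norm, diverges. This removes both the condition on the director and Parodi's relation from the criterion of Cavaterra, Rocca and Wu. The proof gives a triple exponential bound for the solution. We also obtain scale-invariant criteria of Serrin type that involve only the velocity.

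\smallskip
\noindent
\textbf{AMS subject classification:} 35B44, 35Q35, 76A15.
\end{abstract}

\section{Introduction}

In the theory of Ericksen and Leslie, a nematic liquid crystal is described by a velocity field $\ub$, a pressure $P$ and a director $\bd$, which records the mean orientation of the molecules. We consider the penalized form of the Ericksen--Leslie (E--L) system introduced by Lin and Liu \cite{LL00}, on the torus $\TT^3=\RR^3/\mathbb Z^3$:
\begin{align}
\ub_t+(\ub\cdot\nabla)\ub+\nabla P&=-\nabla\cdot(\nabla\bd\odot\nabla\bd)+\nabla\cdot\bsig,\label{e1}\\
\nabla\cdot\ub&=0,\label{e2}\\
\bd_t+(\ub\cdot\nabla)\bd-\omega\bd+\frac{\lambda_2}{\lambda_1}A\bd&=-\frac1{\lambda_1}\big(\Delta\bd-f(\bd)\big),\label{e3}
\end{align}
with initial data $(\ub_0,\bd_0)$. Here $f(\bd)=\varepsilon^{-2}(|\bd|^2-1)\bd$ with $\varepsilon>0$ fixed, and $A$, $\omega$ are the symmetric and skew-symmetric parts of $\nabla\ub$. Our conventions are $(\nabla\ub)_{ij}=\partial_ju_i$, $(\nabla\cdot\bsig)_i=\partial_j\sigma_{ij}$ and $(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$. With $\mathcal N=\bd_t+(\ub\cdot\nabla)\bd-\omega\bd$, the Leslie stress is
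\[
\bsig=\mu_1(\bd\cdot A\bd)\bd\otimes\bd+\mu_2\mathcal N\otimes\bd+\mu_3\bd\otimes\mathcal N+\mu_4A+\mu_5(A\bd)\otimes\bd+\mu_6\bd\otimes(A\bd).
\]

When $\lambda_2\ne0$ the flow stretches the director, and $|\bd|$ satisfies no maximum principle. Wu, Xu and Liu \cite{WXL} gave two sets of conditions on the coefficients under which the energy still decreases. \textbf{Case 1} includes Parodi's relation and \textbf{Case 2} does not; both are recalled in Section~2. Cavaterra, Rocca and Wu \cite{CRW} constructed global weak solutions in both cases. In \textbf{Case 1} they also constructed local classical solutions, and proved that a finite maximal existence time $T^*$ forces
\begin{equation}\label{old}
\int_0^{T^*}\big(\|\curlu\|_{L^\infty}+\|\nabla\bd\|_{L^\infty}^4\big)\,dt=+\infty .
\end{equation}
Later work on the system includes weak--strong uniqueness \cite{EL}, uniqueness of weak solutions in two dimensions \cite{DW}, and partial regularity for a special family of coefficients \cite{DuW}. We know of no improvement of \eqref{old} for general coefficients.

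For the Navier--Stokes equations, the Beale--Kato--Majda (BKM) criterion \cite{BKM} involves the vorticity alone, and $L^\infty$ can be replaced by $\B0$, see \cite{KOT}. Criteria involving only the velocity are known for the simplest penalized model, which has a maximum principle (see, e.g., \cite{LC}), and for a $Q$-tensor model \cite{Dai}. In the presence of stretching, the closest result is that of Zhou and Fan \cite{ZF}. For the model of rod-like molecules, in which $\mu_1=0$, they proved a logarithmically improved form of the criterion $\nabla\ub\in L^p(0,T^*;L^q)$, $2/p+3/q=2$, in the range $2\le q\le3$. The BKM endpoint is $q=\infty$. For the system with the constraint $|\bd|=1$, the criteria in \cite{HW,WZZ} contain the term $\|\nabla\bd\|^2_{L^\infty}$.

Our first aim is to construct local classical solutions in \textbf{Case 2} as well (Theorem~\ref{local}). Our main aim is to show that, in both cases, $T^*<+\infty$ implies
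\begin{equation}\label{new}
\int_0^{T^*}\|\curlu\|_{\B0}\,dt=+\infty,\qquad\text{and hence}\qquad\int_0^{T^*}\|\curlu\|_{L^\infty}\,dt=+\infty
\end{equation}
(Theorem~\ref{bkm}). Thus the general E--L system obeys the same BKM criterion as the Navier--Stokes equations. Criteria of Serrin type are given in Theorem~\ref{serrin}.

The difficulty is that the vorticity does not control $\|A\|_{L^\infty}$, and so gives no direct bound on $\bd$. Consider a time interval on which the first integral in \eqref{new} is at most $\delta$. Let $M$ be the maximum of $|\bd|$, and let $J$ be the logarithm of the maximum of a high Sobolev norm. Energy estimates bound $J$ by a power of $M$, up to a logarithmic factor. The usual logarithmic Sobolev inequality gives only $M\lesssim e^{C\delta J}$, and these two bounds do not close for any $\delta>0$. We introduce a third quantity, the maximum $R$ of the scale-invariant norm $\|\ub\|_{\B{-1}}$, and prove
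\[
M\lesssim (RJ)^{C\delta},\qquad R\lesssim M^4J^3,\qquad J\lesssim M^8\log R .
\]
These bounds do close when $\delta$ is small. The first one expresses that, at each time, only about $\log(RJ)$ dyadic frequencies of $\ub$ stretch the director effectively. The lower ones are controlled by $R$, and the effect of the higher ones is absorbed by diffusion. The device of splitting the velocity at a time-dependent frequency is taken from Cheskidov and Shvydkoy \cite{CS}; see also \cite{Dai}.

\paragraph{Plan of the paper.} Section 2 fixes the assumptions and collects some tools. Section 3 treats local classical solutions. In Section 4 we prove the BKM criterion and then the Serrin type criteria.

\section{Preliminaries and assumptions}

All function spaces are taken over $\TT^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2$, and $\mathbb P$ for the Leray projection. Unless stated otherwise, $C$ and $c$ are positive constants depending only on the coefficients of the system, including $\varepsilon$.

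We always assume
\begin{equation}\label{coef}
\lambda_1=\mu_2-\mu_3<0,\quad\lambda_2=\mu_5-\mu_6,\quad\mu_1\ge0,\quad\mu_4>0,\quad\mu_5+\mu_6\ge0,
\end{equation}
together with one of the following conditions from \cite{WXL,CRW}.
\begin{itemize}
\item \textbf{Case 1}. Parodi's relation $\mu_2+\mu_3=\mu_6-\mu_5$ holds, and $\lambda_2^2\le-\lambda_1(\mu_5+\mu_6)$.
\item \textbf{Case 2}. $|\lambda_2-\mu_2-\mu_3|<2\sqrt{-\lambda_1}\sqrt{\mu_5+\mu_6}$.
\end{itemize}

As in \cite{WZZ,DW}, we eliminate $\mathcal N$ from the stress by means of \eqref{e3}. Put $\kappa=-1/\lambda_1>0$. For $\bd,\bh\in\RR^3$ and a matrix $G$ with symmetric part $A$ and skew-symmetric part $\omega$, set $\bb=A\bd$, $\bn=\kappa(\bh+\lambda_2\bb)$ and
\begin{align*}
\Sigma(\bd;G,\bh)&=\mu_1(\bd\cdot\bb)\bd\otimes\bd+\mu_2\bn\otimes\bd+\mu_3\bd\otimes\bn+\mu_4A+\mu_5\bb\otimes\bd+\mu_6\bd\otimes\bb,\\
\Gamma(\bd;G,\bh)&=\omega\bd+\bn .
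\end{align*}
Both maps are linear in $(G,\bh)$. They are polynomial in $\bd$, of degree at most four and one, respectively, and
\begin{equation}\label{hpart}
\Sigma(\bd;0,\bh)=\kappa(\mu_2\bh\otimes\bd+\mu_3\bd\otimes\bh),\qquad\Gamma(\bd;0,\bh)=\kappa\bh .
\end{equation}
For divergence free $\ub$, the E--L system reads
\begin{align}
\ub_t&=\mathbb P\nabla\cdot\big[\Sigma(\bd;\nabla\ub,\Delta\bd)-\ub\otimes\ub-\nabla\bd\odot\nabla\bd-\Sigma(\bd;0,f(\bd))\big],\label{s1}\\
\bd_t&=\Gamma(\bd;\nabla\ub,\Delta\bd)-(\ub\cdot\nabla)\bd-\kappa f(\bd).\label{s2}
\end{align}
The next lemma is the algebra behind the energy law of \cite{WXL}. It requires no relation between $\bd$, $\vb$ and $\be$, so it applies also to derivatives and to differences of solutions.

\begin{lemma}\label{coerc}
In both cases, for all $\bd\in L^\infty$, $\be\in H^2$ and divergence free $\vb\in H^1$,
\[
\big(\Sigma(\bd;\nabla\vb,\Delta\be),\nabla\vb\big)+\big(\Gamma(\bd;\nabla\vb,\Delta\be),\Delta\be\big)\ge c\big(\|\nabla\vb\|^2+\|\nabla^2\be\|^2\big),
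\]
with $c$ independent of $\bd$.
\end{lemma}

\begin{proof}
We have $\bh=-\lambda_1\bn-\lambda_2\bb$, so \eqref{coef} gives $\Sigma:\omega=(\lambda_1\bn+\lambda_2\bb)\cdot\omega\bd=-\bh\cdot\omega\bd$. Hence $\Sigma:G+\Gamma\cdot\bh=\mu_1(\bd\cdot\bb)^2+\mu_4|A|^2+Q$, where
\[
Q=-\lambda_1|\bn|^2-(\lambda_2-\mu_2-\mu_3)\,\bn\cdot\bb+(\mu_5+\mu_6)|\bb|^2 .
\]
In \textbf{Case 1}, $Q=\kappa|\bh|^2+(\mu_5+\mu_6-\kappa\lambda_2^2)|\bb|^2\ge\kappa|\bh|^2$. In \textbf{Case 2}, $Q$ is positive definite in $(\bn,\bb)$, so that $Q\ge c|\bh|^2$. Take $G=\nabla\vb$, $\bh=\Delta\be$ and integrate, using $2\|A\|^2=\|\nabla\vb\|^2$ and $\|\Delta\be\|=\|\nabla^2\be\|$.
\end{proof}

Fix a smooth radial function $0\le\chi\le1$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}k)$, $k\in\mathbb Z^3$, and let $\Delta_j=S_j-S_{j-1}$ for $j\ge0$. Then $S_{-1}\psi$ is the mean value of $\psi$. We set
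\[
\|\psi\|_{\B r}=\sup_{j\ge0}2^{jr}\|\Delta_j\psi\|_{L^\infty},
\]
so that $\|\psi\|_{\B0}\le C\|\psi\|_{BMO}\le C\|\psi\|_{L^\infty}$. We use Bernstein's inequalities (cf.\ \cite[Chapter 2]{BCD}): if $1\le m\le q\le\infty$, $j\geq 0$, and $a$ is smooth away from the origin and homogeneous of degree $r$, then
\[
\|S_j\psi\|_{L^q}\le C2^{3j(\frac1m-\frac1q)}\|\psi\|_{L^m},\qquad
\|a(D)\Delta_j\psi\|_{L^q}\le C_a2^{jr+3j(\frac1m-\frac1q)}\|\Delta_j\psi\|_{L^m}.
\]
The constants do not depend on $j$, $m$, $q$. In particular, $\|\ub\|_{\B1}$ and $\|\curlu\|_{\B0}$ are equivalent for divergence free $\ub$.

Part (i) of the following lemma is a refined Sobolev inequality of the type in \cite{GMO}. Part (ii) is the inequality of Danchin and Planchon (see \cite{Pl}), with the dependence on the exponent made explicit.

\begin{lemma}\label{tools}
\textup{(i)} Let $\ub\in H^2$ and $N\ge0$, and suppose that $\|\Delta_j\ub\|_{L^\infty}\le2^j\rho$ for all $j>N$. Then $\|\nabla(\ub-S_N\ub)\|_{L^3}^3\le C\rho\|\nabla^2\ub\|^2$.

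\textup{(ii)} If $\psi$ is a real function in the range of $\Delta_j$ and $2\le m<\infty$, then
\[
-\int|\psi|^{m-2}\psi\,\Delta\psi\,dx\ge\frac cm\,4^j\|\psi\|^m_{L^m},
\]
with $c$ independent of $j$ and $m$.
\end{lemma}

\begin{proof}
(i) Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\Delta\ub|$. We have $|\nabla\Delta_j\ub|\le C\min\{4^j\rho,2^{-j}\mathcal M\}$ for $j>N$. Summation gives $|\nabla(\ub-S_N\ub)|\le C\rho^{1/3}\mathcal M^{2/3}$, and $\|\mathcal M\|\le C\|\Delta\ub\|$.

(ii) The left-hand side equals $(m-1)D$, where $D=\int|\psi|^{m-2}|\nabla\psi|^2dx$. By the H\"older and Bernstein inequalities,
\[
\|\psi\|_{L^m}^m=-(m-1)\int|\psi|^{m-2}\nabla\psi\cdot\nabla\Delta^{-1}\psi\,dx\le C(m-1)2^{-j}D^{1/2}\|\psi\|_{L^m}^{m/2}.\qedhere
\]
\end{proof}

\section{Local classical solutions}

In \textbf{Case 1} local well-posedness is due to \cite[Theorem 4.3]{CRW}. For the model with $|\bd|=1$, well-posedness without Parodi's relation was obtained in \cite{HP} by a different method.

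\begin{theorem}[Local classical solution]\label{local}
Assume \textbf{Case 1} or \textbf{Case 2}, and let $s\ge3$ be an integer. For $\ub_0\in H^s$ with $\nabla\cdot\ub_0=0$ and $\bd_0\in H^{s+1}$, the E--L system has a unique maximal solution on an interval $[0,T^*)$, $T^*>0$, such that
\begin{equation}\label{class}
(\ub,\bd)\in C([0,T];H^s\times H^{s+1})\cap L^2(0,T;H^{s+1}\times H^{s+2})\quad\text{for all }T<T^*.
\end{equation}
The time $T^*$ does not depend on $s$, and the solution is smooth for $0<t<T^*$. If $T^*<+\infty$, then $\|\ub\|_{H^1}+\|\bd\|_{H^2}$ is unbounded on $[0,T^*)$.
\end{theorem}

\subsection{\textit{A priori} estimates}

Apply $\partial^\alpha$ to \eqref{s1} and \eqref{s2}, and test by $\partial^\alpha\ub$ and $-\Delta\partial^\alpha\bd$. Lemma~\ref{coerc} gives
\begin{multline}\label{energy}
\frac12\frac d{dt}\big(\|\partial^\alpha\ub\|^2+\|\nabla\partial^\alpha\bd\|^2\big)+c\big(\|\nabla\partial^\alpha\ub\|^2+\|\nabla^2\partial^\alpha\bd\|^2\big)\\
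\le-(E_\alpha,\nabla\partial^\alpha\ub)-(F_\alpha,\Delta\partial^\alpha\bd),
\end{multline}
where
\begin{align*}
E_\alpha&=\partial^\alpha\big[\Sigma(\bd;\nabla\ub,\Delta\bd)\big]-\Sigma(\bd;\nabla\partial^\alpha\ub,\Delta\partial^\alpha\bd)\\
&\quad-\partial^\alpha\big[\ub\otimes\ub+\nabla\bd\odot\nabla\bd+\Sigma(\bd;0,f(\bd))\big],\\
F_\alpha&=\partial^\alpha\big[\Gamma(\bd;\nabla\ub,\Delta\bd)\big]-\Gamma(\bd;\nabla\partial^\alpha\ub,\Delta\partial^\alpha\bd)-\partial^\alpha\big[(\ub\cdot\nabla)\bd+\kappa f(\bd)\big].
\end{align*}
For $|\alpha|\le s$ this is justified in the class \eqref{class}, since the equations give $(\ub_t,\bd_t)\in L^2(0,T;H^{s-1}\times H^s)$. Define
\[
Y_s^2=1+\|\bd\|^2+\sum_{|\alpha|\le s}\big(\|\partial^\alpha\ub\|^2+\|\nabla\partial^\alpha\bd\|^2\big).
\]
It will be essential in Section 4 that $Y_s$ is controlled by a power of $Y_1$, rather than by an exponential.

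\begin{lemma}\label{high}
For each integer $s\ge2$ there are $k_s>2$ and $C_s>0$ such that
\begin{equation}\label{Ys}
\frac d{dt}Y_s^2+cY_{s+1}^2\le C_sY_1^{k_s}.
\end{equation}
\end{lemma}

\begin{proof}
Here the constants may depend on $s$. Put $w=(\ub,\nabla\bd)$ and let $|\alpha|\le s$. By the Leibniz rule, each component of $E_\alpha$ and $F_\alpha$ is a sum of terms
\[
\pi(\bd)\,\partial^{\beta_1}w_{i_1}\cdots\partial^{\beta_n}w_{i_n},\qquad\ell:=|\beta_1|+\dots+|\beta_n|\le s,\quad\ell+n\le s+2,
\]
where $\pi$ is a polynomial of degree at most four. Since $H^2\subset L^\infty$, we have $|\pi(\bd)|\le CY_1^4$. For $n\ge1$, the Gagliardo--Nirenberg--Moser inequality (cf.\ \cite[Chapter 13, \S3]{Ta}) gives
\[
\|\partial^{\beta_1}w_{i_1}\cdots\partial^{\beta_n}w_{i_n}\|\le C\|w\|_{L^\infty}^{n-1}\|w\|_{H^\ell}.
\]
Agmon's inequality $\|w\|_{L^\infty}\le CY_1^{1-1/(2s)}Y_{s+1}^{1/(2s)}$ and interpolation between $H^1$ and $H^{s+1}$ bound the right-hand side by $CY_1^nY_{s+1}^\vartheta$, where
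\[
\vartheta=\frac{n-1}{2s}+\frac{(\ell-1)_+}s .
\]
If $n=1$, then $\vartheta\le1-\frac1s$. If $n\ge2$ and $\ell\ge1$, then $\vartheta\le1-\frac{n-1}{2s}$. If $\ell=0$, then $\vartheta\le\frac{s+1}{2s}$. Since $s\ge2$, in every case $\vartheta\le1-\frac1{2s}$. Therefore
\[
\|E_\alpha\|+\|F_\alpha\|\le CY_1^{s+6}Y_{s+1}^{1-1/(2s)}.
\]
Testing \eqref{s2} by $\bd$ gives $\frac d{dt}\|\bd\|^2\le CY_1^4$. Now sum \eqref{energy} over $|\alpha|\le s$. The dissipation is at least $c(Y_{s+1}^2-Y_1^2)$, and Young's inequality yields \eqref{Ys}.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

\textbf{Step 1. Existence.} Project the data and the right-hand sides of \eqref{s1}--\eqref{s2} onto the Fourier modes $|k|\le n$, and solve the resulting ordinary differential equation. All the test functions used above lie in the range of the projection, so \eqref{Ys} holds uniformly in $n$. Since $Y_1\le Y_2$, the case $s=2$ bounds $Y_2$ on an interval $[0,T_0]$, where $T_0>0$ depends only on an upper bound for $Y_2(0)$. Then \eqref{Ys} bounds the approximations in
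\[
L^\infty(0,T_0;H^s\times H^{s+1})\cap L^2(0,T_0;H^{s+1}\times H^{s+2}).
\]
As $H^s$ is an algebra, their time derivatives are bounded in $L^2(0,T_0;H^{s-1}\times H^s)$. By the Aubin--Lions lemma a subsequence converges to a solution with the same bounds. The Lions--Magenes lemma gives the continuity in \eqref{class}.

\textbf{Step 2. Uniqueness.} Let $(\vb,\be)=(\ub_1-\ub_2,\bd_1-\bd_2)$ be the difference of two solutions in the class \eqref{class}. Both are bounded in $W^{1,\infty}\times W^{2,\infty}$ on $[0,T]$, so
\[
\vb_t=\mathbb P\nabla\cdot\big[\Sigma(\bd_1;\nabla\vb,\Delta\be)+E\big],\qquad\be_t=\Gamma(\bd_1;\nabla\vb,\Delta\be)+F,
\]
where $|E|+|F|\le C'(|\vb|+|\be|+|\nabla\be|)$ and $C'$ depends on the solutions. Test by $\vb$ and $\be-\Delta\be$. Lemma~\ref{coerc} and Young's inequality give
\[
\frac d{dt}\big(\|\vb\|^2+\|\be\|_{H^1}^2\big)\le C''\big(\|\vb\|^2+\|\be\|_{H^1}^2\big),
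\]
so the solutions coincide.

\textbf{Step 3. Continuation.} If $T^*<+\infty$ and $Y_1$ is bounded on $[0,T^*)$, then $Y_s$ is bounded by \eqref{Ys}, and Step 1 extends the solution beyond $T^*$. This proves the last assertion and shows that $T^*$ is independent of $s$. For almost every $t$ the solution lies in $H^{s+1}\times H^{s+2}$. Restarting from such times and iterating, we obtain smoothness for $t>0$.\qed

\section{Blow-up criteria}

Throughout this section we assume \textbf{Case 1} or \textbf{Case 2}, and $(\ub,\bd)$ is the maximal solution given by Theorem~\ref{local}.

\subsection{The BKM criterion}

\begin{theorem}[BKM criterion]\label{bkm}
For $0\le t<T^*$,
\begin{equation}\label{triple}
\|\ub(t)\|_{H^3}+\|\bd(t)\|_{H^4}\le\exp\exp\exp\Big(C_0+Ct+C\int_0^t\|\curlu\|_{\B0}\,d\tau\Big).
\end{equation}
Here $C$ depends only on the coefficients, and $C_0$ depends also on $\|\ub_0\|_{H^3}$ and $\|\bd_0\|_{H^4}$. In particular, if $T^*<+\infty$, then
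\[
\int_0^{T^*}\|\curlu(t)\|_{\B0}\,dt=+\infty,
\]
and the same holds with $BMO$ or $L^\infty$ in place of $\B0$.
\end{theorem}

The mean value $\bar\ub$ of the velocity is conserved, and $(\ub(t,x+t\bar\ub)-\bar\ub,\bd(t,x+t\bar\ub))$ is again a solution. In all the proofs below we may therefore assume $\bar\ub=0$. Put
\[
X^2=1+\|\nabla\ub\|^2+\|\nabla^2\bd\|^2,\qquad Z^2=\|\nabla^2\ub\|^2+\|\nabla^3\bd\|^2 .
\]
By Poincar\'e's inequality,
\begin{equation}\label{YX}
X\le Y_1\le C\big(X+\|\bd\|_{L^\infty}\big).
\end{equation}
We first estimate $X$ in terms of the low frequencies of the velocity, with polynomial dependence on $\|\bd\|_{L^\infty}$.

\begin{lemma}\label{low}
There is $\rho_0\in(0,1)$, depending only on the coefficients, with the following property. Let $t\in(0,T^*)$, $M\ge\max\{1,\|\bd(t)\|_{L^\infty}\}$ and $N\ge0$, and suppose that
\[
\rho:=\sup_{j>N}2^{-j}\|\Delta_j\ub(t)\|_{L^\infty}\le\rho_0M^{-11}.
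\]
Then, at time $t$,
\[
\frac d{dt}\log X\le CM^7\big(1+\|\nabla S_N\ub\|_{L^\infty}\big).
\]
\end{lemma}

\begin{proof}
We use \eqref{energy} with $\partial^\alpha=\partial_k$. In view of \eqref{hpart},
\[
E_k=-\partial_k(\ub\otimes\ub)+B_k(\nabla\bd,\nabla^2\bd)+E_k',\qquad F_k=-(\ub\cdot\nabla)\partial_k\bd+F_k',
\]
where $B_k$ is bilinear with constant coefficients and $|E_k'|+|F_k'|\le CM^3|\nabla\bd|(1+|\nabla\ub|)$. Integration by parts gives
\begin{align*}
\big(\partial_k(\ub\otimes\ub),\nabla\partial_k\ub\big)&=-\big((\partial_k\ub\cdot\nabla)\ub,\partial_k\ub\big),\\
\big((\ub\cdot\nabla)\partial_k\bd,\Delta\partial_k\bd\big)&=-\sum_l\big((\partial_l\ub\cdot\nabla)\partial_k\bd,\partial_l\partial_k\bd\big),\\
|(B_k,\nabla\partial_k\ub)|=|(\partial_kB_k,\nabla\ub)|&\le C\int|\nabla\ub|\big(|\nabla^2\bd|^2+|\nabla\bd||\nabla^3\bd|\big)dx .
\end{align*}
Summing over $k$ and using $\|\nabla\bd\|\le CX$, we get
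\begin{equation}\label{H1}
\frac12\frac d{dt}X^2+cZ^2\le C\int\big(|\nabla\ub|^3+|\nabla\ub||\nabla^2\bd|^2\big)dx+CM^3Z\Big(\big\||\nabla\ub||\nabla\bd|\big\|+X\Big).
\end{equation}
Write $\ub=\vb+\zb$ with $\vb=S_N\ub$, and let $V=\|\nabla\vb\|_{L^\infty}$. Then $\|\nabla\vb\|\le X$, hence $\|\nabla\vb\|_{L^4}^2\le VX$. By Lemma~\ref{tools}(i), $\|\nabla\zb\|_{L^3}^3\le C\rho Z^2$. For the director we use the Gagliardo--Nirenberg inequalities
\[
\|\nabla\bd\|_{L^4}^2\le CMX,\qquad\|\nabla\bd\|_{L^6}^3\le CM^2Z,\qquad\|\nabla^2\bd\|_{L^3}^3\le CMZ^2 .
\]
H\"older's inequality now yields
\begin{align*}
\int|\nabla\ub|^3dx&\le CVX^2+C\rho Z^2,\\
\int|\nabla\ub||\nabla^2\bd|^2dx&\le VX^2+C\rho^{1/3}M^{2/3}Z^2,\\
\big\||\nabla\ub||\nabla\bd|\big\|&\le\|\nabla\vb\|_{L^4}\|\nabla\bd\|_{L^4}+\|\nabla\zb\|_{L^3}\|\nabla\bd\|_{L^6}\\
&\le C(MV)^{1/2}X+C\rho^{1/3}M^{2/3}Z .
\end{align*}
Thus the right-hand side of \eqref{H1} is at most
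\[
\Big(\frac c2+C(\rho M^{11})^{1/3}\Big)Z^2+CM^7(1+V)X^2,
\]
and the first term is absorbed if $\rho_0$ is small.
\end{proof}

The main step is the following proposition. Set
\[
g(t)=1+\|\ub(t)\|_{\B1},\qquad\Theta(t)=2+\|\bd(t)\|_{L^\infty}+\|\ub(t)\|_{\B{-1}}+\log Y_3(t).
\]
Both functions are continuous on $[0,T^*)$.

\begin{proposition}\label{key}
There is $\delta\in(0,1)$, depending only on the coefficients, such that for every interval $I=[t_0,t_1]\subset[0,T^*)$ with $\int_Ig\,dt\le\delta$,
\[
\sup_I\Theta\le C\,\Theta(t_0)^{60}.
\]
\end{proposition}

\begin{proof}
Note that $|I|\le\delta<1$. Write $\Theta_0=\Theta(t_0)$ and introduce the finite numbers
\[
M=1+\sup_I\|\bd\|_{L^\infty},\qquad R=2+\sup_I\|\ub\|_{\B{-1}},\qquad J=2+\sup_I\log Y_3 .
\]
We shall work in $L^m$ with the exponent $m=J$. No constant below depends on $m$, $I$ or $\delta$.

\medskip
\textbf{Step 1. Frequency splittings.} Let $L=\lceil4J\rceil\le5J$. Bernstein's inequalities give, on $I$,
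\begin{equation}\label{tail}
\sum_{j>L}\big(\|\Delta_j\nabla\ub\|_{L^\infty}+\|\Delta_j\bd\|_{L^\infty}+\|\Delta_j\nabla^2\bd\|_{L^\infty}\big)\le C2^{-L/2}Y_3\le C4^{-J}e^J\le C .
\end{equation}
Since $2^{3L/m}\le2^{15}$, it follows that
\begin{gather}
\|\nabla\ub\|_{L^\infty}\le CJg,\qquad\|\bd\|_{L^\infty}\le\|S_L\bd\|_{L^\infty}+C\le C\|\bd\|_{L^m}+C,\label{sup1}\\
\|\nabla^2\bd\|_{L^\infty}\le C\sum_{j=0}^L4^j\|\Delta_j\bd\|_{L^m}+C.\label{sup2}
\end{gather}

Next, given $K\ge1$ and $t\in I$, let $N\ge0$ be the integer with $Kg(t)\le4^N<4Kg(t)$. Put $\vb=S_N\ub$ and $\zb=\ub-\vb$. This splitting is used only at a fixed time and is never differentiated in $t$. We have
\begin{equation}\label{block}
\|\Delta_j\ub\|_{L^\infty}\le\min\{2^jR,\,2^{-j}g\}.
\end{equation}
In the sum $\sum_{j=0}^N\min\{4^jR,g\}$, the terms with $4^j\le g/R$ contribute at most $\frac43g$. There are at most $1+\log_4(4KR)$ other terms. As $R\ge2$, we obtain
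\begin{equation}\label{split}
\|\nabla\vb\|_{L^\infty}\le Cg\log(RK),\qquad\|\zb\|_{L^\infty}^2\le\frac gK,\qquad\sup_{j>N}2^{-j}\|\Delta_j\ub\|_{L^\infty}\le\frac1K .
\end{equation}
The last two bounds follow directly from \eqref{block} and $4^N\ge Kg$. Summing \eqref{block} over all $j\ge0$ also gives
\begin{equation}\label{uinf}
\|\ub\|_{L^\infty}^2\le CRg .
\end{equation}

\medskip
\textbf{Step 2. Estimate of $M$.} Test \eqref{e3} by $|\bd|^{m-2}\bd$. The transport and rotation terms vanish, and $-f(\bd)\cdot\bd\le\varepsilon^{-2}|\bd|^2$. Hence
\[
\frac1m\frac d{dt}\|\bd\|_{L^m}^m+\kappa\int|\bd|^{m-2}|\nabla\bd|^2dx\le\kappa\lambda_2\int|\bd|^{m-2}d_id_k\,\partial_ku_i\,dx+C\|\bd\|_{L^m}^m .
\]
Split $\ub=\vb+\zb$ with $K=m^2$, and integrate by parts in the term containing $\zb$:
\begin{align*}
\Big|\kappa\lambda_2\int|\bd|^{m-2}d_id_k\,\partial_kz_i\,dx\Big|&\le Cm\|\zb\|_{L^\infty}\int|\bd|^{m-1}|\nabla\bd|\,dx\\
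&\le\kappa\int|\bd|^{m-2}|\nabla\bd|^2dx+Cm^2\|\zb\|_{L^\infty}^2\|\bd\|_{L^m}^m .
\end{align*}
By \eqref{split} and $m=J$,
\[
\frac1m\frac d{dt}\|\bd\|_{L^m}^m\le C\big(1+\|\nabla\vb\|_{L^\infty}+m^2\|\zb\|_{L^\infty}^2\big)\|\bd\|_{L^m}^m\le C_1\,g\log(RJ)\,\|\bd\|_{L^m}^m .
\]
Gronwall's inequality gives $\|\bd\|_{L^m}\le\Theta_0(RJ)^{C_1\delta}$ on $I$. By \eqref{sup1},
\begin{equation}\label{M}
M\le C\Theta_0(RJ)^{C_1\delta}.
\end{equation}

\medskip
\textbf{Step 3. Estimate of the stress.} We need a bound that is polynomial in $M$ and $J$ and does not involve $R$. We use the smoothing effect for transport-diffusion equations, in the manner of \cite{HK}. Applying $\Delta_j$ to \eqref{e3} gives
\[
(\partial_t+\ub\cdot\nabla-\kappa\Delta)\Delta_j\bd=\mathbf r_j:=\Delta_j\big(\omega\bd+\kappa\lambda_2A\bd-\kappa f(\bd)\big)+[\ub\cdot\nabla,\Delta_j]\bd .
\]
On periodic functions, $\Delta_j$ is the convolution over $\RR^3$ with $\phi_j=2^{3j}\phi(2^j\cdot)$, where $\phi$ is a fixed Schwartz function. Since $\nabla\cdot\ub=0$,
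\[
[\ub\cdot\nabla,\Delta_j]\bd(x)=\int_{\RR^3}\nabla\phi_j(x-y)\cdot\big(\ub(x)-\ub(y)\big)\,\bd(y)\,dy ,
\]
and this is bounded by $CM\|\nabla\ub\|_{L^\infty}$. Hence $\|\mathbf r_j\|_{L^\infty}\le CM^3Jg$ by \eqref{sup1}. Let $\psi$ be a component of $\Delta_j\bd$. Testing its equation by $|\psi|^{m-2}\psi$ and using Lemma~\ref{tools}(ii), we find
\[
\frac d{dt}\|\psi\|_{L^m}+\frac cm4^j\|\psi\|_{L^m}\le CM^3Jg\qquad\text{a.e.\ in }I.
\]
Since $\|\psi(t_0)\|_{L^m}\le CM$ and $m=J$, integration gives $4^j\int_I\|\Delta_j\bd\|_{L^m}dt\le CM^3J^2$. By \eqref{sup2},
\[
\int_I\|\nabla^2\bd\|_{L^\infty}dt\le CM^3J^3 .
\]
Let $\mathbb S=\Sigma(\bd;\nabla\ub,\Delta\bd-f(\bd))-\nabla\bd\odot\nabla\bd$. From \eqref{hpart} and Landau's inequality $\|\nabla\bd\|_{L^\infty}^2\le CM\|\nabla^2\bd\|_{L^\infty}$ we get
\begin{equation}\label{stress}
\int_I\|\mathbb S\|_{L^\infty}dt\le C\int_I\Big(M^4\big(1+\|\nabla\ub\|_{L^\infty}\big)+M\|\nabla^2\bd\|_{L^\infty}\Big)dt\le CM^4J^3 .
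\end{equation}

\medskip
\textbf{Step 4. Estimate of $R$.} By \eqref{s1}, $\partial_t\Delta_j\ub=\mathbb P\nabla\cdot\Delta_j(\mathbb S-\ub\otimes\ub)$. Bernstein's inequality and \eqref{uinf} give
\[
2^{-j}\|\partial_t\Delta_j\ub\|_{L^\infty}\le C\|\mathbb S\|_{L^\infty}+C\|\ub\|_{L^\infty}^2\le C\|\mathbb S\|_{L^\infty}+C_2Rg .
\]
Integrate in time and take the supremum over $j$ and $t$. By \eqref{stress}, $R\le\Theta_0+CM^4J^3+C_2\delta R$. If $C_2\delta\le\frac12$, then
\begin{equation}\label{R}
R\le2\Theta_0+CM^4J^3 .
\end{equation}

\medskip
\textbf{Step 5. Estimate of $J$.} Use \eqref{split} again, now with $K=M^{11}/\rho_0$. Lemma~\ref{low} applies and gives
\[
\frac d{dt}\log X\le CM^7g\log(RK)\le CM^8g\log R .
\]
With \eqref{YX}, this yields $\sup_I\log Y_1\le C\Theta_0+CM^8\log R$. By Lemma~\ref{high}, $Y_3^2\le Y_3(t_0)^2+C\sup_IY_1^{k_3}$ on $I$. Taking logarithms, we obtain
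\begin{equation}\label{J}
J\le C\Theta_0+CM^8\log R .
\end{equation}

\medskip
\textbf{Step 6. Conclusion.} Fix $\delta\in(0,1)$ with $C_1\delta\le\frac1{100}$ and $C_2\delta\le\frac12$, and put $\Phi=RJ$. Since $\log R\le100\,\Phi^{1/100}$, the estimates \eqref{M}, \eqref{J} and \eqref{R} give in turn
\[
M\le C\Theta_0\Phi^{1/100},\qquad J\le C\Theta_0^8\Phi^{9/100},\qquad R\le C\Theta_0^{28}\Phi^{31/100}.
\]
Hence $\Phi\le C\Theta_0^{36}\Phi^{2/5}$. As $\Phi$ is finite, $\Phi\le C\Theta_0^{60}$, and then $M\le C\Theta_0^2$. Finally, $\sup_I\Theta\le M+R+J\le M+\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bkm}]
Since $\Theta\ge2$, the bound in Proposition~\ref{key} is at most $\Theta(t_0)^\gamma$, where $\gamma>1$ depends only on the coefficients. Divide $[0,t]$ into $n\le1+\delta^{-1}\int_0^tg\,d\tau$ intervals, on each of which the integral of $g$ is at most $\delta$. Then
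\[
\log Y_3(t)\le\Theta(t)\le\Theta(0)^{\gamma^n}=\exp\exp\big(n\log\gamma+\log\log\Theta(0)\big).
\]
Since $g\le1+C\|\curlu\|_{\B0}$, this proves \eqref{triple}. If $T^*<+\infty$, the left-hand side of \eqref{triple} is unbounded by Theorem~\ref{local}, so the integral diverges.
\end{proof}

\begin{remark}
Let $T^*<+\infty$ and $H(t)=\int_0^t\|\curlu\|_{\B0}d\tau$. Estimate \eqref{triple} has two further consequences, with constants that may depend on the solution. First, $\frac d{dt}Y_3^2\le CY_3^{k_3}$ and $Y_3$ is unbounded, so $Y_3(t)\ge c(T^*-t)^{-1/(k_3-2)}$. Thus, for $t$ near $T^*$,
\[
H(t)\ge c\log\log\log\frac1{T^*-t}.
\]
Second, $H'\le C\|\ub\|_{H^3}$, so $\log\log\log(100+H')\le C(1+H)$. Since the integral of $H'/(1+H)$ diverges,
\[
\int_0^{T^*}\frac{\|\curlu\|_{\B0}}{\log\log\log\big(100+\|\curlu\|_{\B0}\big)}\,dt=+\infty .
\]
\end{remark}

\subsection{Serrin type criteria}

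A function $a\ge0$ belongs to the Lorentz space $L^{p,1}(0,T)$ if $\int_0^Tr^{1/p-1}a^*(r)\,dr<\infty$, where $a^*$ is its decreasing rearrangement. This space scales like $L^p$. For finite $T$ it lies between $L^{\tilde p}(0,T)$ and $L^p(0,T)$, for every $\tilde p>p$.

\begin{theorem}[Serrin type criteria]\label{serrin}
Suppose that $T^*<+\infty$.
\begin{enumerate}
\item[\textup{(i)}] If $\bd$ is bounded on $[0,T^*)\times\TT^3$, which is always true when $\lambda_2=0$, then
\[
\int_0^{T^*}\|\ub\|^p_{\B{2/p-1}}\,dt=+\infty\qquad\text{for every }1<p<\infty .
\]
\item[\textup{(ii)}] Without any assumption on $\bd$ or on $\lambda_2$,
\begin{align*}
\|\ub\|_{L^q}&\notin L^{p,1}(0,T^*)&&\text{if }\ \tfrac2p+\tfrac3q=1,\quad3<q\le\infty,\\
\|\nabla\ub\|_{L^q}&\notin L^{p,1}(0,T^*)&&\text{if }\ \tfrac2p+\tfrac3q=2,\quad\tfrac32<q\le\infty .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
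Here the constants may also depend on $p$. By \eqref{e3}, the function $\psi=|\bd|^2$ satisfies
\begin{equation}\label{psi}
\psi_t+\ub\cdot\nabla\psi-\kappa\Delta\psi+2\kappa|\nabla\bd|^2\le2\kappa\lambda_2\,\bd\cdot A\bd+C .
\end{equation}
If $\lambda_2=0$, the maximum principle shows that $\psi$ is bounded on $[0,T^*)$.

(i) Let $M\ge1$ be a bound for $|\bd|$, and put $g_p=1+\|\ub\|_{\B{2/p-1}}$. Then $2^{-j}\|\Delta_j\ub\|_{L^\infty}\le2^{-2j/p}g_p$. At each time, let $N\ge0$ be the least integer with $2^{2N/p}\ge g_pM^{11}/\rho_0$. Lemma~\ref{low} applies, and
\[
\|\nabla S_N\ub\|_{L^\infty}\le C2^{2N(1-1/p)}g_p\le CM^{11(p-1)}g_p^{\,p}.
\]
If $g_p\in L^p(0,T^*)$, then $X$ is bounded, and so is $Y_1$ by \eqref{YX}. This contradicts Theorem~\ref{local}.

(ii) The second assertion with $q=\infty$, $p=1$ is contained in Theorem~\ref{bkm}. In the remaining cases $1<p<\infty$. Let $a(t)$ be $\|\ub(t)\|_{L^q}$ or $\|\nabla\ub(t)\|_{L^q}$, respectively, and suppose that $a\in L^{p,1}(0,T^*)$. Bernstein's inequality gives $\|\ub\|_{\B{2/p-1}}\le Ca$. By (i), we reach a contradiction once we show that $\psi$ is bounded.

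Let $0<t_0<t_1<T^*$ with $T^*-t_0\le1$, and put $\Psi=\sup_{[t_0,t_1]}\|\psi\|_{L^\infty}$. We claim that
\begin{equation}\label{Psi}
\Psi\le\|\psi(t_0)\|_{L^\infty}+C+C\Psi\int_0^{T^*-t_0}\Big(r^{1/p}a^*(r)+\big(r^{1/p}a^*(r)\big)^2\Big)\frac{dr}r .
\end{equation}
The function $r^{1/p}a^*(r)$ is bounded, because $a\in L^{p,1}$ and $a^*$ is decreasing. So the integral in \eqref{Psi} tends to zero as $t_0\to T^*$. For $t_0$ close to $T^*$, \eqref{Psi} then bounds $\Psi$ independently of $t_1$, as required.

Suppose first that $a=\|\ub\|_{L^q}$. Insert $\bd\cdot A\bd=\nabla\cdot\big((\ub\cdot\bd)\bd\big)-u_i\partial_k(d_id_k)$ in \eqref{psi}, and use the term $2\kappa|\nabla\bd|^2$ to absorb the derivatives of $\bd$. This gives
\[
\psi_t-\kappa\Delta\psi\le\nabla\cdot\big(2\kappa\lambda_2(\ub\cdot\bd)\bd-\psi\ub\big)+C|\ub|^2\psi+C .
\]
The heat semigroup preserves positivity. For times $0<r\le1$, it maps $L^{q/2}$ to $L^\infty$ with norm at most $Cr^{-3/q}$, and its gradient maps $L^q$ to $L^\infty$ with norm at most $Cr^{-1/2-3/(2q)}$. Hence, for $t\in[t_0,t_1]$,
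\[
\|\psi(t)\|_{L^\infty}\le\|\psi(t_0)\|_{L^\infty}+C+C\Psi\int_{t_0}^t\Big((t-\tau)^{\frac1p-1}a(\tau)+(t-\tau)^{\frac2p-1}a(\tau)^2\Big)d\tau .
\]
Since $p\ge2$, the Hardy--Littlewood rearrangement inequality yields \eqref{Psi}.

Suppose next that $a=\|\nabla\ub\|_{L^q}$. The right-hand side of \eqref{psi} is at most $C|\nabla\ub|\psi+C$. The solution operator $U(t,\tau)$ of $\partial_t+\ub\cdot\nabla-\kappa\Delta$ preserves positivity and constants. It satisfies Nash's estimate \cite{Na}
\[
\|U(t,\tau)\|_{L^q\to L^\infty}\le C(t-\tau)^{-3/(2q)}=C(t-\tau)^{\frac1p-1},\qquad0<t-\tau\le1,
\]
with $C$ independent of $\ub$. Indeed, $U$ is a contraction in $L^1$, and a divergence free drift does not enter the $L^2$ energy identity. Nash's inequality therefore gives $\|U\|_{L^1\to L^2}\le C(t-\tau)^{-3/4}$, and duality and interpolation give the stated bound. Duhamel's formula and the rearrangement inequality now yield \eqref{Psi}, even without the quadratic term.
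\end{proof}

\begin{remark}
Theorem~\ref{bkm} contains the criterion \eqref{old} of \cite[Theorem 4.5]{CRW}, and it holds for all the coefficients for which weak solutions are constructed in that paper. Theorem~\ref{serrin}(ii) covers the whole range $\frac32<q\le\infty$, but it does not contain the result of \cite{ZF}, where the condition in time is weaker.

When $\lambda_2=0$, Theorem~\ref{serrin}(i) gives the Serrin criteria in their usual form, with $L^p$ in place of $L^{p,1}$. For general coefficients we have reached the Lebesgue space only at the BKM endpoint $p=1$. We do not know whether $L^{p,1}$ can be replaced by $L^p$ when $p>1$. By Theorem~\ref{serrin}(i), this amounts to showing that the $L^p$ condition keeps the director bounded.
\end{remark}

\end{document}
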